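\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionE}{Assumption E}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of sharp uniform-in-time propagation of chaos]
{A short proof of sharp uniform-in-time propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker and Le Flem bounded, uniformly in time, the relative entropy of $k$ out of $n$ interacting diffusions with respect to their mean field limit. We give a short proof of their theorem under the original assumptions. The log-Sobolev inequality is applied to conditional laws instead of being tensorized, and the interaction is split into a martingale and its compensator. The BBGKY hierarchy then becomes an inequality for a subcritical birth-death generator, which is solved by comparison with one quadratic polynomial. There is no bootstrap and no division into temperature regimes. The proof also gives an explicit constant, and it yields the optimal rate $(k/n)^2$ in the intermediate regime where the original theorem gives a slower one.
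\end{abstract}

\maketitle

\section{Introduction}

Consider $n\ge2$ exchangeable particles in $\R^d$, driven by independent Brownian motions according to
\begin{equation}\label{eq:particles}
dX^i_t=\Big(b_0(t,X^i_t)+\frac1{n-1}\sum_{j\ne i}b(t,X^i_t,X^j_t)\Big)dt+\sigma\,dW^i_t,
\qquad i=1,\dots,n,
\end{equation}
together with the McKean-Vlasov equation
\begin{equation}\label{eq:MV}
dX_t=\big(b_0(t,X_t)+\langle\mu_t,b(t,X_t,\cdot)\rangle\big)dt+\sigma\,dW_t,
\qquad \mu_t=\mathrm{Law}(X_t).
\end{equation}
Propagation of chaos means that the law $P^k_t$ of the first $k$ particles is close to $\mu_t^{\otimes k}$ when $n$ is large. We measure the error by the relative entropy
\[
H^k_t:=H(P^k_t\,|\,\mu_t^{\otimes k}).
\]

Estimates on the whole system, whether by coupling \cite{Malrieu,Sznitman} or by entropy \cite{JabinWang}, lead to errors of order $k/n$. Lacker \cite{Lacker} found that the optimal order is $(k/n)^2$, by using the BBGKY hierarchy to control $H^k_t$ through $H^{k+1}_t$. Lacker and Le Flem \cite[Theorem 2.1]{LL} made this bound uniform in time when $\mu_t$ satisfies a log-Sobolev inequality (LSI) with constant $\eta$ and a transport-type inequality with constant $\gamma$. Their theorem states the rate $(k/n)^2$ for $\sigma^4>8\gamma\eta$, and a slower rate, whose sharpness they left open, for $4\gamma\eta<\sigma^4\le8\gamma\eta$. The proof starts from the inequality
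\begin{equation}\label{eq:old}
\frac d{dt}H^k_t\le-c_1H^k_t+c_2k\big(H^{k+1}_t-H^k_t\big)+c_3\frac{k^3}{n^2},
\end{equation}
which is solved by estimating iterated integrals. The source term is too large by a factor of $k$, so the resulting bound on $H^3_t$ is fed back to improve it. This bootstrap is repeated a number of times that depends on the temperature.

Shorter ways to solve such hierarchies are now available: an induction due to Hess-Childs and Rowan \cite{HCR}, a comparison principle due to S.~Wang \cite{Wang}, and a representation by the Yule process due to Lacker, Yeung and Zhou \cite{LYZ}. The shortest time-uniform treatment we know is that of Arnese and Lacker \cite[Section 3]{AL}, which follows \cite{LYZ}. They work under a condition corresponding to $\sigma^4>12\gamma\eta$, and they remark that the published proof of the sharp rate in \cite{LL} uses this condition too. These methods remove the iterated integrals, but two difficulties belong to \eqref{eq:old} itself. The cubic source calls for a bootstrap. Also, the second term on the right multiplies $k^p$ by about $c_2p$, so each power of $k$ has its own temperature threshold.

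We avoid both difficulties by deriving a better inequality. With $\theta=2\sqrt{\gamma\eta}/\sigma^2$, it reads, for $k<n$,
\begin{equation}\label{eq:new}
\frac d{dt}H^k_t\le\frac{\sigma^2}{4\eta}\Big[-k\big(H^k_t-H^{k-1}_t\big)+\theta k\big(H^{k+1}_t-H^k_t\big)\Big]+c\,\frac{k^2}{n^2}.
\end{equation}
Each of the two changes takes a few lines. The first term comes from applying the LSI to the law of one particle given $k-1$ others (Lemma \ref{le:LSI}). The quadratic source comes from the orthogonality of martingale increments (Lemma \ref{le:drift}). The bracket in \eqref{eq:new} is the generator of a population in which each individual dies at rate $1$ and gives birth at rate $\theta$. For every $\theta<1$, this generator maps a suitable positive quadratic to $-k^2$, and comparison with that quadratic finishes the proof.

The tools have precedents. The entropy hierarchy, and the use of the transport inequality together with the chain rule, are from \cite{Lacker,LL}. Log-Sobolev inequalities were applied to one-particle conditional laws by Chen, Ren and Wang \cite{CRW} for the full particle system. Closer to our use, Ren and Wang \cite{RW} obtained sharp bounds for Gibbs measures from a hierarchy for the increments $H^k-H^{k-1}$. Z.~Wang and Zhao \cite{WZ} used a martingale decomposition in the particle index, with the predictable part bounded by entropy increments, for a sequentially interacting system on a finite horizon. The comparison step is in the spirit of \cite{Wang}, and reading the hierarchy as a Markov generator follows \cite{LYZ}. Our contribution is the inequality \eqref{eq:new} and the proof it leads to.

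The theorem is stated in Section \ref{se:main} and proved in Section \ref{se:proof}. Like the earlier arguments, ours begins with the classical entropy estimate for two Fokker-Planck equations. Appendix \ref{se:appendix} justifies that estimate for our rough coefficients, so that no lemma of \cite{LL} is used.

\section{Main result and an example}\label{se:main}

Write $\langle\nu,\varphi\rangle=\int\varphi\,d\nu$. For probability measures $\rho\ll\nu$ on $\R^N$ with $f=d\rho/d\nu$, the relative entropy and Fisher information are
\[
H(\rho\,|\,\nu)=\int f\log f\,d\nu,\qquad
I(\rho\,|\,\nu)=\int|\nabla\log f|^2\,d\rho=\int_{\{f>0\}}\frac{|\nabla f|^2}{f}\,d\nu.
\]
Both are infinite if $\rho\not\ll\nu$, and $I$ is infinite if $f$ has no weak gradient. The proof uses $I$ only when $\nu$ has a positive continuous density. We say that a weakly continuous flow of probability measures $(\rho_t)_{t\ge0}$ on $\R^N$ \emph{has drift $u$} if $u$ is locally integrable for $\rho_t(dx)dt$ and
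\begin{equation}\label{eq:FP}
\langle\rho_t-\rho_0,\varphi\rangle=\int_0^t\Big\langle\rho_r,\,u(r,\cdot)\cdot\nabla\varphi+\frac{\sigma^2}2\Delta\varphi\Big\rangle dr,
\qquad \varphi\in C_c^\infty(\R^N),\ t\ge0.
\end{equation}

\subsection{General setup and main result}

Fix $d\ge1$, $n\ge2$ and $\sigma>0$. The two assumptions below are those of \cite{LL}. The first gives a meaning to \eqref{eq:particles} and \eqref{eq:MV} at the level of time marginals.

\begin{assumptionE}\
\begin{enumerate}
\item[(E.1)] The maps $b_0:[0,\infty)\times\R^d\to\R^d$ and $b:[0,\infty)\times(\R^d)^2\to\R^d$ are Borel, and $b_0$ is locally bounded.
\item[(E.2)] The flow $(\mu_t)$ on $\R^d$ has drift $b_0+\bar b$, where $\bar b(t,x):=\langle\mu_t,b(t,x,\cdot)\rangle$. This integral converges absolutely for every $(t,x)$, and $\bar b$ is locally bounded.
\item[(E.3)] The flow $(P^n_t)$ on $(\R^d)^n$ has the drift with components $b_0(t,x_i)+\frac1{n-1}\sum_{j\ne i}b(t,x_i,x_j)$, and $P^n_t$ is exchangeable for $t>0$. For all $a,T>0$,
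\begin{gather*}
\int_0^T\!\!\int\big(|b(t,x_1,x_2)|^a+|\bar b(t,x_1)|^2\big)P^n_t(dx)\,dt<\infty,\\
\sup_{t\le T}\int\big(|b_0(t,x_1)|^2+|b(t,x_1,x_2)|^2\big)P^n_t(dx)<\infty.
\end{gather*}
\end{enumerate}
\end{assumptionE}

\begin{assumptionA}
There are constants $\eta,\gamma>0$ for which the following hold, with $t\ge0$, $x\in\R^d$, and the probability measure $\nu$ on $\R^d$ arbitrary in (A.1) and (A.2).
\begin{enumerate}
\item[(A.1)] $H(\nu\,|\,\mu_t)\le\eta\,I(\nu\,|\,\mu_t)$.
\item[(A.2)] $|\langle\nu-\mu_t,b(t,x,\cdot)\rangle|^2\le\gamma\,H(\nu\,|\,\mu_t)$ whenever $b(t,x,\cdot)\in L^1(\nu)$.
\item[(A.3)] $M:=\operatorname*{ess\,sup}_{t\ge0}\int|b(t,x_1,x_2)-\bar b(t,x_1)|^2\,P^n_t(dx)$ is finite.
\end{enumerate}
\end{assumptionA}

Let $P^k_t$ be the law of the first $k$ coordinates under $P^n_t$.

\begin{theorem}\label{th:main}
Let Assumptions E and A hold, with $\sigma^4>4\gamma\eta$. Set
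\[
\theta:=\frac{2\sqrt{\gamma\eta}}{\sigma^2}\in(0,1),\qquad K:=\frac{4\eta M}{\sigma^4(1-\theta)^2}.
\]
Let $0\le q\le p\le2$ and $C_0>0$ be such that $H(P^k_0\,|\,\mu_0^{\otimes k})\le C_0k^p/n^q$ for $k=1,\dots,n$. Then
\[
H(P^k_t\,|\,\mu_t^{\otimes k})\le\frac{3\max(C_0,K)}{1-\theta}\,\frac{k^p}{n^q},
\qquad t\ge0,\ k=1,\dots,n.
\]
\end{theorem}

\begin{remark}
This contains both parts of \cite[Theorem 2.1]{LL}, which is phrased in terms of $r_c=\sigma^4/(4\gamma\eta)-1$. Part (1) of that theorem is the case $r_c>1$ and $p=q=2$. Part (2) is the case
\[
0<\epsilon_1<\epsilon_2<r_c\le1,\qquad p=1+r_c-\epsilon_1,\qquad q=2r_c-\epsilon_2.
\]
These exponents are admissible, since $q>0$, $p<2$ and $p-q=(1-r_c)+(\epsilon_2-\epsilon_1)>0$. Theorem \ref{th:main} also allows $p=q=2$ when $0<r_c\le1$. Thus, if $P^n_0=\mu_0^{\otimes n}$, the rate is $(k/n)^2$ for every $r_c>0$. This rate is optimal by the Gaussian example in \cite[Section 3]{Lacker}.
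\end{remark}

\subsection{An example at the threshold}

At $\theta=1$, no time-uniform bound that vanishes as $n\to\infty$ can follow from the values of $(\sigma,\gamma,\eta)$ and an upper bound on $M$. Take $d=1$, $\sigma^2=2$, $b_0(t,x)=-x$ and $b(t,x,y)=y1_{\{t\le n\}}$. Let $\mu_t$ be the standard Gaussian for all $t$, and let $P^n_0=\mu_0^{\otimes n}$. The Gaussian log-Sobolev and transport inequalities give $\eta=1/2$ and $\gamma=2$, so $\theta=1$. Up to time $n$, the average $\bar X_t$ of the particles has no drift and has variance $(1+2t)/n$. The difference $X^1_t-\bar X_t$ is an independent Ornstein-Uhlenbeck process with variance at most $1$. Hence $M\le4$. But at time $t=n$ the law $P^1_t$ is a centered Gaussian with variance at least $2$, so $H(P^1_t\,|\,\mu_t)\ge(1-\log2)/2$.

\section{Proof of the main theorem}\label{se:proof}

The hypotheses of Theorem \ref{th:main} are in force from now on. Put $H^0_t:=0$ and $H^k_t:=H(P^k_t\,|\,\mu_t^{\otimes k})$ for $1\le k\le n$.

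\subsection{The entropy estimate}

\begin{lemma}\label{le:entropy}
Let $(\rho_t)$ and $(\nu_t)$ be flows on $\R^N$ with drifts $u$ and $v$. Assume that $v$ is locally bounded, and that $\int_0^T\langle\rho_r,|u|^2+|v|^2+|u|^a1_B\rangle\,dr<\infty$ for all $a,T>0$ and all balls $B$. Then, for $0\le s<t$,
\[
H(\rho_t\,|\,\nu_t)+\frac{\sigma^2}4\int_s^tI(\rho_r\,|\,\nu_r)\,dr
\le H(\rho_s\,|\,\nu_s)+\frac1{\sigma^2}\int_s^t\langle\rho_r,|u-v|^2\rangle\,dr.
\]
\end{lemma}

For regular solutions this is Young's inequality applied to the identity
\[
\frac d{dt}H(\rho_t\,|\,\nu_t)=\Big\langle\rho_t,(u-v)\cdot\nabla\log\frac{d\rho_t}{d\nu_t}\Big\rangle-\frac{\sigma^2}2I(\rho_t\,|\,\nu_t).
\]
The general case is proved in Appendix \ref{se:appendix}.

\subsection{The BBGKY hierarchy}

Let $X_1,\dots,X_n$ be the coordinates of $(\R^d)^n$, and let $\F_k$ be the $\sigma$-field generated by the first $k$ of them. At a given time $t$, we write $\E$ and $\|\cdot\|$ for the expectation and the $L^2$ norm under $P^n_t$. Define
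\[
\xi_j:=b(t,X_1,X_j)-\bar b(t,X_1),\qquad
D^k_t:=\bigg\|\frac1{n-1}\sum_{j=2}^n\E[\xi_j\,|\,\F_k]\bigg\|^2.
\]

The drift of $P^n$ is integrable by (E.3). A cutoff in the last $n-k$ variables therefore extends \eqref{eq:FP} to test functions of $(x_1,\dots,x_k)$ alone. Conditioning on $\F_k$ shows that $(P^k_t)$ has the drift with components
\[
u_i=b_0(t,X_i)+\frac1{n-1}\sum_{j\le n,\ j\ne i}\E[b(t,X_i,X_j)\,|\,\F_k],\qquad i=1,\dots,k.
\]
(Disintegrating $P^n_t(dx)dt$ gives a jointly measurable version.) The product flow $(\mu_t^{\otimes k})$ has the locally bounded drift $v_i=b_0(t,X_i)+\bar b(t,X_i)$. The integrability required in Lemma \ref{le:entropy} follows from (E.1), (E.3) and Jensen's inequality, and exchangeability gives $\|u-v\|^2=kD^k_t$. Hence, for $1\le k\le n$ and $0\le s<t$,
\begin{equation}\label{eq:start}
H^k_t+\frac{\sigma^2}4\int_s^tI(P^k_r\,|\,\mu_r^{\otimes k})\,dr\le H^k_s+\frac k{\sigma^2}\int_s^tD^k_r\,dr.
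\end{equation}
Since $H^k_0<\infty$ and $D^k_r\le M$ for a.e.\ $r$, each $H^k$ is bounded on bounded time intervals.

\subsection{Estimating $H^k_t$}

We bound both integrands in \eqref{eq:start} in terms of entropy increments. Let $Q^k_t$ be the conditional law of $X_k$ given $\F_{k-1}$, with $Q^1_t=P^1_t$. The chain rule for relative entropy says that
\begin{equation}\label{eq:chain}
h^k_t:=H^k_t-H^{k-1}_t=\E\,H(Q^k_t\,|\,\mu_t),\qquad 1\le k\le n.
\end{equation}

\begin{lemma}\label{le:LSI}
For $t>0$ and $1\le k\le n$, we have $\eta\,I(P^k_t\,|\,\mu_t^{\otimes k})\ge k\,h^k_t$.
\end{lemma}

\begin{proof}
We may assume that the left side is finite. The density $f=dP^k_t/d\mu_t^{\otimes k}$ is symmetric, and $dQ^k_t/d\mu_t$ is proportional to $f(X_1,\dots,X_{k-1},\cdot)$. Therefore
\[
I(P^k_t\,|\,\mu_t^{\otimes k})=k\,\E|\nabla_{x_k}\log f(X_1,\dots,X_k)|^2=k\,\E\,I(Q^k_t\,|\,\mu_t).
\]
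Now apply (A.1) and \eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{le:drift}
For a.e.\ $t>0$ and all $1\le k\le n$,
\[
\sqrt{D^k_t}\le\frac{\sqrt{2Mk}}n+\sqrt{\gamma\,h^{(k+1)\wedge n}_t}.
\]
\end{lemma}

\begin{proof}
Consider the martingale $m_j:=\E[\xi_n\,|\,\F_j]$, for $1\le j<n$. Exchangeability gives $\E[\xi_i\,|\,\F_j]=m_j$ for every $i>j$. Hence
\begin{equation}\label{eq:Doob}
\sum_{j=2}^n\E[\xi_j\,|\,\F_k]=\sum_{j=2}^k(\xi_j-m_{j-1})+\sum_{j=2}^nm_{(j-1)\wedge k}.
\end{equation}
The terms $\xi_j-m_{j-1}$ are martingale differences, so they are orthogonal, and $\|\xi_j-m_{j-1}\|^2\le\|\xi_j\|^2\le M$. Their sum thus has norm at most $\sqrt{(k-1)M}$.

Let $\ell=k\wedge(n-1)$. By Jensen's inequality, each of the $n-1$ terms of the last sum in \eqref{eq:Doob} has norm at most $\|m_\ell\|$. By (A.2) and \eqref{eq:chain},
\[
\|m_\ell\|^2=\E\big|\langle Q^{\ell+1}_t-\mu_t,b(t,X_1,\cdot)\rangle\big|^2\le\gamma\,h^{\ell+1}_t.
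\]
Divide \eqref{eq:Doob} by $n-1$, take norms, and use $(k-1)/(n-1)^2\le2k/n^2$.
\end{proof}

Since $(x+y)^2\le x^2/(1-\theta)+y^2/\theta$, Lemma \ref{le:drift} and the definitions of $\theta$ and $K$ give
\[
\frac{4\eta}{\sigma^4}D^k_t\le2(1-\theta)K\frac k{n^2}+\theta\,h^{(k+1)\wedge n}_t.
\]
Insert this and Lemma \ref{le:LSI} into \eqref{eq:start}. For $1\le k\le n$ and $0\le s<t$, we obtain
\begin{equation}\label{eq:hierarchy}
H^k_t-H^k_s\le\frac{\sigma^2}{4\eta}\int_s^t\Big[(LH_r)^k+2(1-\theta)K\frac{k^2}{n^2}\Big]dr,
\end{equation}
where $L$ acts on vectors $y=(y^0,\dots,y^n)$ by
\[
(Ly)^k:=\begin{cases}
-k(y^k-y^{k-1})+\theta k(y^{k+1}-y^k),&1\le k<n,\\
-(1-\theta)n(y^n-y^{n-1}),&k=n.
\end{cases}
\]

\subsection{Proof of Theorem \ref{th:main}}

Fix $\ell\in\{1,\dots,n\}$; we will bound $H^\ell_t$. Set
\[
c:=\max(C_0,K)\frac{\ell^p}{n^q},\qquad \kappa:=\frac{1+\theta}{1-\theta},\qquad
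w^k:=c\Big(1+\frac{k(k+\kappa)}{\ell^2}\Big),\quad 0\le k\le n.
\]
Because $0\le p\le2$, we have $H^k_0\le c(k/\ell)^p\le w^k$ for $k\ge1$. Because $q\le p\le2$, we have $c/\ell^2\ge K/n^2$. The increments of $w$ are $w^k-w^{k-1}=c(2k-1+\kappa)/\ell^2$, so
\[
(Lw)^k\le-2(1-\theta)c\,\frac{k^2}{\ell^2}\le-2(1-\theta)K\frac{k^2}{n^2}.
\]
Here the first inequality is an equality for $k<n$ by the choice of $\kappa$, and it holds for $k=n$ because $\kappa\ge1$. By \eqref{eq:hierarchy}, the differences $y^k_t:=H^k_t-w^k$ satisfy
\begin{equation}\label{eq:sub}
y^k_0\le0,\qquad y^0_t\le0,\qquad y^k_t-y^k_s\le\frac{\sigma^2}{4\eta}\int_s^t(Ly_r)^k\,dr.
\end{equation}

We claim that the locally bounded function $Y_t:=\max_{0\le k\le n}(y^k_t)^+$ vanishes. Suppose $y^k_t>0$, and let $\tau$ be the supremum of the nonempty set $\{s\le t:y^k_s\le0\}$. For $r\in(\tau,t]$ we have $y^k_r>0$, and therefore $(Ly_r)^k\le2nY_r$. Letting $s$ tend to $\tau$ within this set in \eqref{eq:sub}, we find $y^k_t\le\frac{n\sigma^2}{2\eta}\int_\tau^tY_r\,dr$. Thus
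\[
Y_t\le\frac{n\sigma^2}{2\eta}\int_0^tY_r\,dr,\qquad t\ge0,
\]
and Gronwall's inequality proves the claim. Consequently, for all $t\ge0$,
\[
H^\ell_t\le w^\ell\le(2+\kappa)c\le\frac{3c}{1-\theta},
\]
which is the assertion of the theorem.\hfill\qedsymbol

\appendix

\section{Proof of the entropy estimate}\label{se:appendix}

Lemma \ref{le:entropy} is not new; see \cite[Lemma 3.1]{LL}, which builds on \cite{BRS16}. We prove it by truncation and mollification, using the following standard regularity facts. If a flow $(\rho_t)$ on $\R^N$ has drift $u$, and $|u|^a$ is locally integrable for $\rho_t(dx)dt$ for some $a>N+2$, then this measure has a continuous density on $(0,\infty)\times\R^N$ \cite[Section 6.4 and Proposition 6.5.1]{BKRS}. If $u$ is locally bounded, the density is strictly positive \cite[Example 8.3.8]{BKRS}; see also \cite{BRS09}.

By weak continuity in time, $\rho_r$ and $\nu_r$ thus have continuous densities for every $r>0$, and the latter is positive. We denote them by the same letters and put $f_r=d\rho_r/d\nu_r$. We may assume that $H(\rho_s\,|\,\nu_s)<\infty$, so that $f_s$ exists even if $s=0$.

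\medskip\noindent\emph{Step 1: Truncation.}
For $\delta\in(0,1)$, let $\Lambda=\log(1/\delta)$ and
\[
\Phi(z):=\int_0^z\log\frac{y+\delta}{1+\delta y}\,dy,\qquad\text{so that}\qquad
\Phi''(z)=\frac1{z+\delta}-\frac1{z+1/\delta}>0.
\]
For $z\ge0$ we have $|\Phi'(z)|\le\Lambda$, $|\Phi(z)|\le\Lambda z$ and $z\Phi''(z)\le1$. Moreover $\Phi'(1)=0$, and as $\delta\downarrow0$,
\begin{equation}\label{eq:monotone}
\Phi''(z)\uparrow\frac1z,\qquad
0\le\Phi(z)-\Phi(1)=\int_1^z(z-y)\Phi''(y)\,dy\ \uparrow\ z\log z-z+1.
\end{equation}

\medskip\noindent\emph{Step 2: Mollification.}
Let $\phi$ be a standard even mollifier on $\R^N$, supported in the ball of radius $\varepsilon\le1$. With convolutions taken in space and $0/0:=0$, put
\[
\bar\rho=\rho*\phi,\quad \bar\nu=\nu*\phi,\quad
U=\frac{(u\rho)*\phi}{\bar\rho},\quad V=\frac{(v\nu)*\phi}{\bar\nu},\quad
g=\frac{\bar\rho}{\bar\nu},\quad G=\Phi(g)\bar\nu.
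\]
The functions $\bar\rho$ and $\bar\nu$ are jointly continuous, smooth in space, and locally absolutely continuous in time. They solve the Fokker-Planck equations with drifts $U$ and $V$. At positive times $\bar\nu>0$, and the chain rule gives
\[
\partial_rG-\frac{\sigma^2}2\Delta G+\dv J
=-\frac{\sigma^2}2\Phi''(g)|\nabla g|^2\bar\nu+\Phi''(g)\nabla g\cdot(U-V)\bar\rho,
\]
where $J:=\Phi'(g)(U-V)\bar\rho+GV$. By Young's inequality and $g\Phi''(g)\le1$, the right side is at most
\[
-\frac{\sigma^2}4\Phi''(g)|\nabla g|^2\bar\nu+\frac1{\sigma^2}|U-V|^2\bar\rho.
\]
Note also that $|G|\le\Lambda\bar\rho$ and $|J|\le\Lambda(|U-V|+|V|)\bar\rho$.

Fix a smooth $\chi_1:\R^N\to[0,1]$ which equals $1$ near the origin and is positive exactly on the open unit ball. For $R\ge1$, let $\chi=\chi_1(\cdot/R)$ and $B=\{\chi>0\}$. Multiplying by $\chi$ and integrating by parts yields
\begin{equation}\label{eq:mollified}
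\begin{split}
\int\chi G_t+\frac{\sigma^2}4\int_s^t\!\!\int\chi\Phi''(g)|\nabla g|^2\bar\nu
&\le\int\chi G_s+\frac1{\sigma^2}\int_s^t\!\!\int_B|U-V|^2\bar\rho\\
&\quad+\frac{C\Lambda}R\int_s^t\!\!\int_B\big(1+|U-V|^2+|V|^2\big)\bar\rho,
\end{split}
\end{equation}
where $C$ depends only on $\chi_1$ and $\sigma$. This is first obtained for $s>0$. It extends to $s=0$ because $(x,y)\mapsto y\Phi(x/y)$ has a continuous extension to $[0,\infty)^2$, equal to $\Lambda x$ when $y=0$.

\medskip\noindent\emph{Step 3: The limit $\varepsilon\to0$.}
Let $\widetilde V=((v\rho)*\phi)/\bar\rho$. Both $V$ and $\widetilde V$ are bounded on $(0,t]\times B$, uniformly in $\varepsilon$, because $v$ is locally bounded. For each $r>0$, we have $\bar\rho_r\to\rho_r$ and $\bar\nu_r\to\nu_r$ uniformly on $B$. By Lebesgue's differentiation theorem, $V\to v$ a.e.\ and $\widetilde V\to v$ a.e.\ on $\{\rho_r>0\}$. Dominated convergence, first in space and then in time, gives
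\[
\int_s^t\!\!\int_B|\widetilde V-V|^2\bar\rho\to0,\qquad
\int_s^t\!\!\int_B|V|^2\bar\rho\to\int_s^t\!\!\int_B|v|^2\rho.
\]
Jensen's inequality gives $|U-\widetilde V|^2\bar\rho\le(|u-v|^2\rho)*\phi$, and hence
\[
\limsup_{\varepsilon\to0}\int_s^t\!\!\int_B|U-V|^2\bar\rho\le\int_s^t\langle\rho_r,|u-v|^2\rangle\,dr.
\]
In particular, the upper limit of the last term in \eqref{eq:mollified} is $O(\Lambda/R)$.

At the endpoints, $G_t\to\Phi(f_t)\nu_t$ uniformly on $B$, while Jensen's inequality gives $G_s\le(\Phi(f_s)\nu_s)*\phi$ and so $\limsup\int\chi G_s\le\int\chi\Phi(f_s)\,d\nu_s$. Finally, for each $r>0$ we have $g_r\to f_r$ and $\Phi''(g_r)\bar\nu_r\to\Phi''(f_r)\nu_r$ uniformly on $B$, and the latter limit is bounded away from zero there. Weak lower semicontinuity of the Dirichlet integral then gives
\[
\liminf_{\varepsilon\to0}\int\chi\Phi''(g_r)|\nabla g_r|^2\bar\nu_r\ge\int\chi\Phi''(f_r)|\nabla f_r|^2\,d\nu_r,
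\]
where the right side is read as $+\infty$ unless $f_r\in W^{1,2}_{\mathrm{loc}}(B)$.

\medskip\noindent\emph{Step 4: Conclusion.}
In \eqref{eq:mollified}, let $\varepsilon\to0$ and then $R\to\infty$. Use Fatou's lemma for the gradient term, and the domination $|\Phi(f)|\le\Lambda f$ at the endpoints. The result is
\[
\int\Phi(f_t)\,d\nu_t+\frac{\sigma^2}4\int_s^t\!\!\int\Phi''(f_r)|\nabla f_r|^2\,d\nu_r\,dr
\le\int\Phi(f_s)\,d\nu_s+\frac1{\sigma^2}\int_s^t\langle\rho_r,|u-v|^2\rangle\,dr.
\]
Subtract $\Phi(1)$ from both sides and let $\delta\downarrow0$. Lemma \ref{le:entropy} follows from \eqref{eq:monotone} and monotone convergence.\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{AL}
M.~Arnese and D.~Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and games}, arXiv:2603.10988 (2026).

\bibitem{BKRS}
V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner, and S.~V. Shaposhnikov, \emph{Fokker-Planck-Kolmogorov equations}, Mathematical Surveys and Monographs, vol.~207, American Mathematical Society, 2015.

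\bibitem{BRS09}
V.~I. Bogachev, M.~R\"ockner, and S.~V. Shaposhnikov, \emph{Positive densities of transition probabilities of diffusion processes}, Theory Probab. Appl. \textbf{53} (2009), 194--215.

\bibitem{BRS16}
V.~I. Bogachev, M.~R\"ockner, and S.~V. Shaposhnikov, \emph{Distances between transition probabilities of diffusions and applications to nonlinear Fokker-Planck-Kolmogorov equations}, J. Funct. Anal. \textbf{271} (2016), 1262--1300.

\bibitem{CRW}
F.~Chen, Z.~Ren, and S.~Wang, \emph{Uniform-in-time propagation of chaos for mean field Langevin dynamics}, arXiv:2212.03050 (2022).

\bibitem{HCR}
E.~Hess-Childs and K.~Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, Probab. Math. Phys. \textbf{6} (2025).

\bibitem{JabinWang}
P.-E. Jabin and Z.~Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018), 523--591.

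\bibitem{Lacker}
D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023), 377--432.

\bibitem{LL}
D.~Lacker and L.~Le~Flem, \emph{Sharp uniform-in-time propagation of chaos}, Probab. Theory Related Fields \textbf{187} (2023), 443--480; arXiv:2205.12047.

\bibitem{LYZ}
D.~Lacker, L.~C. Yeung, and F.~Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882 (2024).

\bibitem{Malrieu}
F.~Malrieu, \emph{Logarithmic Sobolev inequalities for some nonlinear PDE's}, Stochastic Process. Appl. \textbf{95} (2001), 109--132.

\bibitem{RW}
Z.~Ren and S.~Wang, \emph{Size of chaos for Gibbs measures of mean field interacting diffusions}, arXiv:2411.14236 (2024).

\bibitem{Sznitman}
A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989, Lecture Notes in Math., vol.~1464, Springer, 1991, pp.~165--251.

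\bibitem{Wang}
S.~Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161 (2024).

\bibitem{WZ}
Z.~Wang and X.~Zhao, \emph{Quantitative convergence for sequential interacting diffusions via incremental relative entropy}, arXiv:2602.01641 (2026).

\end{thebibliography}

\end{document}
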